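# Singularity Analysis of All Orders Towards Maximal Nonintegrability of Nonhomogeneous Nonlinear Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Fermi–Pasta–Ulam lattices with fixed ends are maximally non-integrable: on an energy level, the motion together with its normal variational equations of any order has no non-constant first integral. For the quartic lattice with an odd number $n\ge3$ of particles, this holds for meromorphic integrals near an elliptic solution at every positive energy. For every polynomial potential of degree at least three and every $n\ge3$, it holds for rational integrals at all but countably many energies.

## 1. From a Nonlinear Lattice to Variational Equations of All Orders

Let $n\ge3$, $k\ge3$, and take the lattice
$$H=\frac12\sum_{i=1}^np_i^2+V(q),\qquad V=\sum_{b=0}^n v(q_{b+1}-q_b),\qquad v(X)=\sum_{j=1}^k\frac{\mu_j}{j}X^j,\tag{1}$$
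with $q_0=q_{n+1}=0$ and $\mu_k\neq0$. Put $m=n-1$, $N=n+1$ and $h=k/2-1$. Write $(Dq)_b=q_{b+1}-q_b$, so that $(D^TF)_i=F_{i-1}-F_i$.

Umeno [1] treated $v=\mu_2X^2/2+\mu_4X^4/4$ with $\mu_4>0$, $\mu_2\ge0$ and $n$ odd. He proved that there are not $n-1$ additional independent meromorphic integrals near a certain elliptic solution, and conjectured the same for even potentials of higher degree. We establish a much stronger property, in Theorems 3 and 4 below.

Let $\mathcal M_E$ be the regular part of the complex level $H=E$. Near each of its points, the local orbits form a symplectic manifold of dimension $2m$. An *$s$-frame* is the $s$-jet of a symplectic parametrization of this manifold by $(\mathbb C^{2m},0)$, centred at the orbit of the point. The $s$-frames form a principal bundle $R_s\to\mathcal M_E$. Its group $G_s$ is the connected algebraic group of $s$-jets of symplectic maps of $(\mathbb C^{2m},0)$.

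The flow transports frames. In coordinates, the flow on $R_s$ consists of Hamilton's equations together with their normal variational equations up to order $s$. An *invariant of order $s$* is a first integral of this flow. We call it *meromorphic* if it is locally a quotient of polynomials in the jet coordinates with holomorphic coefficients. Invariants of order zero are the ordinary first integrals on $\mathcal M_E$.

We call $\mathcal M_E$ *maximally non-integrable* if all rational invariants of all orders are constant. In the language of Malgrange [10] (see [11, 12]), the Galois groupoid of the orbit foliation is then transversally the full symplectic groupoid.

We use straight-line solutions $q=\phi(t)d$, with $d$ a real unit vector and $r=Dd$, in two cases.

* **Lamé case** [1]. Here $v=\mu_2X^2/2+\mu_4X^4/4$, $n$ is odd and $d\propto(1,0,-1,0,\dots)$. Put $J=\frac12D^TD$.
* **Homogeneous case.** Here $v=X^k/k$, $E=1$ and $D^T(r_b^{k-1})=\Lambda d$ with $\Lambda>0$. Put $J=\Lambda^{-1}D^T\operatorname{diag}(r_b^{k-2})D$. This matrix does not depend on the normalization of $d$.

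With $U(\phi)=V(\phi d)$ and $\psi=\dot\phi$, the phase curve is
$$\Gamma:\quad\psi^2=P(\phi)=2E-2U(\phi).$$
We assume that $P$ has simple roots. This is automatic in the homogeneous case. In the Lamé case it excludes at most two energies, and no positive energy if $\mu_4>0$, $\mu_2\ge0$.

In both cases the Hessian of $V$ at $\phi d$ is $U''(\phi)J$, and $Jd=d$. Complete $d$ to an orthonormal eigenbasis by $m$ vectors $u_j$ with eigenvalues $\sigma_j$. In the coordinates $q=\phi d+\sum\xi_ju_j$, with momenta $\psi,\eta_j$,
$$H=\frac{\psi^2}2+U+H_2+\sum_{\nu=3}^k\phi^{k-\nu}C_\nu(\xi),\qquad H_2=\frac12\sum_j(\eta_j^2+\sigma_jU''\xi_j^2).$$
Here $C_\nu$ is a nonzero multiple of $\sum_br_b^{k-\nu}\big(\sum_j\xi_j(Du_j)_b\big)^\nu$. In particular, $\xi_i\xi_j\xi_l$ occurs in $C_3$ exactly when
$$c_{ijl}=\sum_br_b^{k-3}(Du_i)_b(Du_j)_b(Du_l)_b\ne0 .$$

The first normal variational equation $\ddot\xi_j=-\sigma_jU''\xi_j$ becomes, in the variable $\phi$, the Fuchsian equation
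$$P\xi_j''+\tfrac12P'\xi_j'-\tfrac12\sigma_jP''\xi_j=0.\tag2$$
Its exponents at the roots of $P$ are $0$ and $\frac12$. At infinity its solutions behave like $\phi^\alpha$, where
$$\alpha(\alpha+h)=\tfrac12k(k-1)\sigma_j.\tag3$$
We call the roots of (3) the *exponents of mode $j$*. We write them as $a_j$ and $-h-a_j$, with $\operatorname{Re}a_j\ge-h/2$. In the homogeneous case, the variable $\Lambda\phi^k/k$ turns (2) into a hypergeometric equation with exponent differences
$$\frac1k,\qquad\frac12,\qquad\tau_j=\frac{h+2a_j}k.$$

For the higher orders, fix $x_0\in\Gamma$ with $\psi\ne0$. Let $\Sigma\subset\mathcal M_E$ be the section $\phi=\text{const}$ through $x_0$, with coordinates $z=(\xi,\eta)$. With $\phi$ as time, $z$ obeys Hamilton's equations for
$$-\psi=-\sqrt P+\frac{H_2+\sum_\nu\phi^{k-\nu}C_\nu}{\sqrt P}+\frac{H_2^2}{2P^{3/2}}+O(|z|^5).$$
Each loop $\gamma$ in $\Gamma$ based at $x_0$ has a symplectic holonomy map $g_\gamma$ of $\Sigma$. We may take $\gamma$ to avoid $\psi=0$.

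Let $Z$ be the fundamental matrix of the first normal variational equation with $Z(x_0)=I$, and let $M_\gamma\in SL_2^m$ be its monodromy. Variation of constants gives
$$g_\gamma=M_\gamma\circ\big(\mathrm{id}+X_{f_\gamma}+O(|z|^{\nu})\big),\qquad f_\gamma(z)=\int_\gamma V_\nu(\phi,Zz)\,dt,\tag4$$
where $X_f$ is the Hamiltonian field of $f$. Here $\nu=3$ and $V_3=\phi^{k-3}C_3$. If $C_3=0$, we take instead $\nu=4$ and $V_4=\phi^{k-4}C_4+H_2^2/(2P)$.

For $e\in\mathbb Z_{\ge0}^m$, let $W_e$ be the space of polynomials that are homogeneous of degree $e_j$ in $(\xi_j,\eta_j)$ for each $j$. These are pairwise non-isomorphic irreducible $SL_2^m$-modules.

Call $e$ a *coupling* if $|e|=\nu$ and the $W_e$-component of $V_\nu$ is $c\,\phi^{k-\nu}\xi^e$ with $c\ne0$. Consider all sums of $\nu$ exponents, $e_j$ of them taken from mode $j$ with repetition allowed. Call $e$ *non-resonant* if none of these sums lies in
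$$\mathbb Z\quad\text{(Lamé case)},\qquad\qquad-(3h+1)-k\mathbb Z_{\ge0}\quad\text{(homogeneous case, }\nu=3).\tag5$$

Write $\mathbf 1_j$ for the unit vectors of $\mathbb Z^m$. The *coupling graph* joins two modes $i\ne j$ when $\mathbf 1_i+\mathbf 1_j+\mathbf 1_l$ is a non-resonant coupling for some $l$.

## 2. From Mode Couplings to a Non-integrability Criterion

The following consequence of Kimura's theorem [5] is due to Morales-Ruiz and Ramis [6]; see also [7, Prop. 4.1].

**Theorem 1 (Kimura; Morales-Ruiz and Ramis).** *Let $k\ge3$. The Zariski closure of the monodromy group of a hypergeometric equation with exponent differences $1/k,\ 1/2,\ \tau$ contains $SL_2$, unless $\tau$ or $-\tau$ is congruent modulo $1$ to one of*
$$\tfrac12-\tfrac1k,\quad\tfrac12;\qquad\tfrac13\ \ (k=3,4,5);\qquad\tfrac25\ \ (k=3,5);\qquad\tfrac14,\ \tfrac15\ \ (k=3).$$

To combine the modes we use the Goursat–Kolchin–Ribet argument [8, §1.8].

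**Lemma 1.** *Consider the equations (2), or their hypergeometric forms. Suppose that the Zariski closure of each monodromy group contains $SL_2$, and that the exponent differences $\delta_j$ at infinity satisfy $\delta_i\pm\delta_j\notin\mathbb Z$ for $i\ne j$. Then the $M_\gamma$ are Zariski dense in $SL_2^m$.*

*Proof.* Take the Lie algebra of the closure of the joint monodromy group. Its derived algebra maps onto each factor $\mathfrak{sl}_2$.

If its image in a pair of factors were proper, it would be the graph of an automorphism of $\mathfrak{sl}_2$, which is a conjugation. The monodromy normalizes this graph, so the two representations would be projectively conjugate. Comparing eigenvalues at infinity would give $\delta_i\pm\delta_j\in\mathbb Z$.

A subalgebra of $\mathfrak{sl}_2^m$ that maps onto every pair of factors is the whole algebra. Passing to the finite cover $\Gamma$ does not change the identity component. ∎

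Our criterion uses one nonlinear term of the holonomy to control all orders.

**Theorem 2.** *Assume that*

* *(A) the $M_\gamma$ are Zariski dense in $SL_2^m$;*
* *(B) the coupling graph is connected, or else $m=2$, $C_3=0$, and $(3,1)$ and $(1,3)$ are non-resonant couplings.*

*Let $\Omega\subset\mathcal M_E$ be a connected open set containing loops of $\Gamma$ that generate $\pi_1(\Gamma,x_0)$. Then every meromorphic invariant over $\Omega$, of any order, is constant.*

*Proof.* **Step 1: a graded Lie algebra.** Let $K_s\subset G_s$ be the Zariski closure of the $s$-jets of the $g_\gamma$. The projections $K_{s+1}\to K_s$ are onto. Regard $\mathfrak k=\varprojlim\operatorname{Lie}K_s$ as a Lie algebra of formal Hamiltonians $f=O(|z|^2)$.

The lowest homogeneous parts of its elements span a graded Lie algebra $\mathfrak l$ under the Poisson bracket. For $\nu\ge3$, its part $\mathfrak l_\nu$ of degree $\nu$ is the vector group $\ker(K_{\nu-1}\to K_{\nu-2})$. By (A), $\mathfrak l_2=\mathfrak{sl}_2^m$. Hence
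$$\mathfrak l=\bigoplus_{e\in S}W_e$$
for a set $S$ containing every $2\cdot\mathbf 1_j$. The bracket of $\xi^e$ with $\xi^{e'-\mathbf 1_j}\eta_j$ is $e_j\xi^{e+e'-2\cdot\mathbf 1_j}$. Therefore
$$e,e'\in S,\quad e_je'_j\ne0\quad\Longrightarrow\quad e+e'-2\cdot\mathbf 1_j\in S.\tag6$$

**Step 2: a coupling outside $S$ is exact.** Suppose that a coupling $e$ is not in $S$. By (4), the elements of $K_{\nu-1}$ have the form $M\circ(\mathrm{id}+X_f)$, with $f$ homogeneous of degree $\nu$. The $W_e$-component $f^e$ vanishes when $M=I$.

Thus $f^e$ is a regular function of $M\in SL_2^m$, and $f^e(M'M)=f^e(M)+f^e(M')\circ M$. By complete reducibility this cocycle is a coboundary. So $f^e_\gamma=f_0\circ M_\gamma-f_0$ for some $f_0\in W_e$.

For $x\in\Gamma$, put $y=Z(x)^{-1}z$ and
$$\Phi(x,z)=f_0(y)+\int_{x_0}^xc\,\phi^{k-\nu}\,\xi^e(Zy)\,dt ,$$
where $y$ is held fixed in the integral. The coboundary relation makes $\Phi$ single-valued. It is holomorphic on all of $\Gamma$, and it grows moderately at infinity because (2) is Fuchsian. Hence $\Phi\in\mathbb C[\Gamma]\otimes W_e$. By construction,
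$$\mathcal D\Phi=c\,\phi^{k-\nu}\xi^e,\qquad\mathcal D=\psi\partial_\phi-U'\partial_\psi+\sum_j(\eta_j\partial_{\xi_j}-\sigma_jU''\xi_j\partial_{\eta_j}).\tag7$$

**Step 3: an exact coupling is resonant.** Give $\phi,\psi,\xi_j,\eta_j$ the weights $1,\ k/2,\ 0,\ h$. Then $\mathcal D$ raises weights by at most $h$. Write $\Phi$ with degree at most one in $\psi$.

In the homogeneous case, weights modulo $k$ grade $\mathbb C[\Gamma]$, and $\mathcal D$ is homogeneous of weight $h$. In that case we keep only the terms of $\Phi$ with weight congruent to $k-3-h=h-1$. This preserves (7).

Let $\Phi_0$ be the part of $\Phi$ of highest weight $w$. Equation (7) has no solution independent of $\eta$, so $w\ge h$. Thus $w$ is an integer in the Lamé case, and $w\in3h+1+k\mathbb Z_{\ge0}$ in the homogeneous case.

Since $w+h\ge k-2>k-\nu$, the terms of weight $w+h$ in (7) cancel. That is, $\mathcal D\Phi_0=0$ when $P$ is replaced by its leading term $P_0\phi^k$.

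Choose a branch $\psi=\pm\sqrt{P_0}\,\phi^{k/2}$ on which $\Phi_0\ne0$, and put $\zeta_j=\phi\eta_j/\psi$. Then $\Phi_0=\phi^wF(\xi,\zeta)$, where $F\in W_e$ has constant coefficients. The equation becomes $\Theta F=-wF$, with
$$\Theta=\sum_j\Big(\zeta_j\partial_{\xi_j}+\big(\tfrac12k(k-1)\sigma_j\xi_j-h\zeta_j\big)\partial_{\zeta_j}\Big).$$
The eigenvalues of $\Theta$ on linear forms are the roots of (3). Its eigenvalues on $W_e$ are therefore the sums considered in (5), and $-w$ is one of them. So $e$ is resonant.

Steps 2 and 3 show that every non-resonant coupling belongs to $S$.

**Step 4: $S$ is large.** Let $i,j$ be adjacent through $e=\mathbf 1_i+\mathbf 1_j+\mathbf 1_l$. Applying (6) to $e,e$ with index $l$ gives $2\cdot\mathbf 1_i+2\cdot\mathbf 1_j\in S$. By (6) again, we may add $2\cdot\mathbf 1_j$ to any element of $S$ whose $i$-th entry is positive.

If the graph is connected, we obtain in this way an element $e^0\in S$ with all entries positive. Every mode has a neighbour, so we can then add any $2\cdot\mathbf 1_j$ repeatedly.

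In the other alternative of (B), rule (6) gives $(6,0),(0,6)\in S$, and we take $e^0=(3,1)$. In both cases
$$S\supset e^0+4\mathbb Z_{\ge0}^m.\tag8$$

**Step 5: $\mathfrak k$ satisfies no differential equation.** Suppose that a linear differential operator $\mathcal L\neq0$, with coefficients in $\mathbb C[[z]]$, annihilates $\mathfrak k$. Give $z^\alpha\partial^\beta$ the degree $|\alpha|-|\beta|$. The part $\mathcal L_0$ of lowest degree has finitely many terms and annihilates $\mathfrak l$.

By (8), $\mathcal L_0z^\kappa=0$ for all $\kappa\in(e^0+4\mathbb Z_{\ge0}^m)\times4\mathbb Z_{\ge0}^m$. Write $\mathcal L_0z^\kappa=\sum_\delta b_\delta(\kappa)z^{\kappa+\delta}$. Each $b_\delta$ is a combination of distinct products of falling factorials, with coefficients taken from $\mathcal L_0$. It vanishes on a product of infinite sets, hence identically. Thus $\mathcal L_0=0$, a contradiction.

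**Step 6: invariants.** In a flow box at $x_0$, an invariant of order $s$ is a function $I=A/B$ on $\Sigma\times G_s$, with $A,B\in\mathbb C\{z\}\otimes\mathbb C[G_s]$. Continuation along loops gives
$$(g^*A)B=A(g^*B)$$
for every holonomy map $g$.

Each Taylor coefficient in $z$ of this identity is a polynomial condition on a finite jet of $g$. The identity therefore holds on $\varprojlim K_s$. Differentiating it shows that, for every $f\in\mathfrak k$, the lift of $X_f$ to frames annihilates $I$.

At a fixed element of $G_s$, and after multiplication by $B^2$, this is a linear differential equation for $f$. Lifts of local Hamiltonian fields span every tangent space of $\Sigma\times G_s$. So if $dI\ne0$, the equation is nonzero for some element of $G_s$, contrary to Step 5.

Hence $I$ is constant near the fibre over $x_0$. Since $R_s|_\Omega$ is connected, it is constant everywhere. ∎

## 3. Non-integrability Theorems

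### 3.1 The Lamé case

Label the modes by $1\le j\le n$, $j\ne N/2$, and put $\theta_j=j\pi/N$. Then $u_j\propto(\sin i\theta_j)_{i}$ and $\sigma_j=1-\cos\theta_j$, so (3) reads
$$\alpha(\alpha+1)=3(2-2\cos\theta_j).\tag9$$
Every exponent is thus an algebraic integer with all its conjugates in $T=(-4,-1)\cup(0,3)$.

As in [1], the exponents are irrational. Indeed, a rational exponent would force $\cos\theta_j=\pm\frac12$, and $\alpha(\alpha+1)\in\{3,9\}$ has no rational solution.

**Lemma 2.** *If $i\ne j$, then $a_i\pm a_j\notin\mathbb Z$.*

*Proof.* Otherwise two modes have exponents $\alpha$ and $\alpha+\kappa$, with $\kappa$ a positive integer. All conjugates of $\alpha$ lie in $T\cap(T-\kappa)$, so $\kappa\le6$.

By (9), $\kappa(2\alpha+\kappa+1)$ is divisible by $3$ among algebraic integers. If $3\nmid\kappa$, then $\alpha-\kappa-1$ is also divisible by $3$. In each row below, the last entry is therefore an algebraic integer with all conjugates in $(-1,1)$.

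| $\kappa$ | conjugates of $\alpha$ lie in | algebraic integer |
|---|---|---|
| $1,4$ | $(-4,2)$ | $(\alpha+1)/3$ |
| $2,5$ | $(-4,1)$ | $\alpha(\alpha+3)/9$ |
| $3$ | $(-3,-1)$ | $\alpha+2$ |
| $6$ | $(-4,-3)$ | $\alpha+3$ |

Its norm is an integer of modulus less than one, so it vanishes. Then $\alpha$ is rational, a contradiction. ∎

**Condition (A).** Fix a mode, and let $\xi_+\sim\phi^{a_j}$ and $\xi_-\sim\phi^{-1-a_j}$ be the solutions of (2) at infinity. The local monodromy there has infinite order, so the closure of the monodromy group contains a maximal torus of $SL_2$.

If the closure does not contain $SL_2$, its identity component is that torus or a Borel subgroup. The monodromy then preserves one of the lines $\mathbb C\xi_\pm$, or permutes the two.

The monodromy is generated by involutions around the roots of $P$, near which all solutions are bounded. In the first case $\xi_+^2$ or $\xi_-^2$ is therefore entire, although its exponent at infinity is irrational. In the second case $(\xi_+\xi_-)^2$ is entire, nonzero and $O(\phi^{-2})$. Both are impossible.

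Finally, $\delta_j=2a_j+1$ and the $a_j$ are algebraic integers. So $\delta_i\pm\delta_j\in\mathbb Z$ would imply $a_i\pm a_j\in\mathbb Z$. Lemmas 1 and 2 now give (A).

**Condition (B).** Put $\chi_j(b)=\cos((b+\frac12)\theta_j)$ for $j\in\mathbb Z$. Then $Du_j\propto\chi_j$ and $r\propto\chi_{N/2}$. The vectors $\chi_0,\dots,\chi_{N-1}$ are orthogonal, and $\chi_{-j}=\chi_j=-\chi_{2N-j}$. Up to a nonzero factor, $c_{ijl}$ is the coefficient of $\chi_l$ in
$$\chi_{N/2}\chi_i\chi_j=\tfrac14\sum_{\pm,\pm}\chi_{N/2\pm i\pm j}.\tag{10}$$

*Let $N\ge8$.* Suppose $j\not\equiv\pm i\pmod{N/2}$. The terms of (10) are, up to sign, the $\chi_l$ with $\cos\theta_l=\pm\sin(\theta_i\pm\theta_j)$. None of these values is $0$ or $\pm1$. They are distinct, since
$$\sin^2(\theta_i+\theta_j)-\sin^2(\theta_i-\theta_j)=\sin2\theta_i\sin2\theta_j\ne0.$$
So $c_{ijl}\neq0$ for four modes $l$.

Resonance means that $\pm a_l$ is congruent modulo $1$ to $a_i+a_j$ or $a_i-a_j$. By Lemma 2, this occurs for at most two $l$. Hence $i$ and $j$ are adjacent. The modes $1$ and $2$ lie in different classes $\pm j \bmod N/2$, so there are at least two classes and the graph is connected.

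*Let $N=6$.* Formula (10) gives $c_{iil}\ne0$ for $i\in\{2,4\}$ and $l\in\{1,5\}$. A resonance would place $a_l$ in $\mathbb Q(a_i)$, which is $\mathbb Q(\sqrt{13})$ or $\mathbb Q(\sqrt{37})$. This is impossible, as $a_l(a_l+1)=6\mp3\sqrt3$. The graph is again connected.

*Let $N=4$.* The modes are $1$ and $3$, and (10) gives $C_3=0$. We have $4\chi_1^3=3\chi_1+\chi_3$ and $4\chi_3^3=3\chi_3-\chi_1$. Also $H_2^2$ has even degree in each mode. Hence $(3,1)$ and $(1,3)$ are couplings.

A resonance would give $\mathbb Q(a_1)=\mathbb Q(a_3)$. These fields arise from $\mathbb Q(\sqrt2)$ by adjoining square roots of $25\mp12\sqrt2$. The product $337$ of these two numbers would then be a square in $\mathbb Q(\sqrt2)$, which is false.

Theorem 2 now yields our first result.

**Theorem 3.** *Let $n\ge3$ be odd and $v=\mu_2X^2/2+\mu_4X^4/4$ with $\mu_4\neq0$. Let $E$ be any energy at which $P$ has simple roots; for $\mu_4>0$, $\mu_2\ge0$ this includes every $E>0$. Then every meromorphic invariant of any order, over a connected neighbourhood of $\Gamma$ in $\mathcal M_E$, is constant. In particular, $\mathcal M_E$ is maximally non-integrable.*

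The case of order zero already contains the theorem of [1]. Indeed, a single meromorphic integral near $\Gamma$, independent of $H$, would be non-constant on almost all nearby levels. Theorem 2 applies on those levels, since it needs only a neighbourhood of finitely many loops.

### 3.2 The homogeneous case

For even $n$ or odd $k$, the straight-line solution of [1] is not available. We use other directions $d$, for which the following lemma avoids computing the eigenvectors.

**Lemma 3.** *Suppose that all $r_b\ne0$ and $\beta=\Lambda/r_0^{k-2}>0$. Then $J$ has simple spectrum. If $i\ne j$, $\sigma_i\sigma_j>0$ and $\sigma_i+\sigma_j\le1$, then $c_{ijl}\ne0$ for some $l$.*

*Proof.* The matrix $J$ is real, symmetric and tridiagonal, with nonzero off-diagonal entries. So its spectrum is simple, and every eigenvector has nonzero first entry.

For an eigenvector $u$ with eigenvalue $\sigma$, put $F_b=r_b^{k-2}(Du)_b$. Then $F_0\neq0$, and the first row of $Ju=\sigma u$ gives $F_1=(1-\sigma\beta)F_0$. Apply this to $u_i$, $u_j$ and $d$. The vector $Q_b=r_b^{k-3}(Du_i)_b(Du_j)_b$ then satisfies
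$$\frac{Q_1}{Q_0}=\frac{(1-\sigma_i\beta)(1-\sigma_j\beta)}{1-\beta}.$$

We have $D^TQ\cdot d=\Lambda u_i\cdot Ju_j=0$ and $D^TQ\cdot u_l=c_{ijl}$. If all $c_{ijl}$ vanish, then $D^TQ=0$, so $Q_1=Q_0$. This means $\sigma_i+\sigma_j=1+\beta\sigma_i\sigma_j>1$, contrary to hypothesis. ∎

A sum of three exponents has real part at least $-3h-\operatorname{Re}(a_i+a_j+a_l)$. By (5), a cubic coupling is therefore non-resonant whenever
$$\operatorname{Re}(a_i+a_j+a_l)<1.\tag{11}$$

We now verify (A) and (B) for every $k$ and $n$. The vector $d$ need not be normalized.

**Odd $k$.** For $x>0$, put $d_n=\rho_n=x$. For $i=n,\dots,2$ define
$$\rho_{i-1}=(\rho_i^{k-1}+d_i)^{1/(k-1)},\qquad d_{i-1}=d_i+\rho_{i-1}.$$
Then $r_0=d_1>0$ and $r_b=-\rho_b<0$ for $b\ge1$. All equations $D^T(r_b^{k-1})=d$ hold except possibly the first, which is
$$d_1^{k-1}-\rho_1^{k-1}-d_1=0.$$
The left side is negative for small $x$, because $d_1\to0$. It is positive for large $x$, because $d_1\sim nx$ and $\rho_1\sim x$. So it vanishes for some $x$.

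The quadratic form of $J$ is negative definite on the hyperplane $q_1=0$. Hence all $m$ numbers $\sigma_j$ are negative, and they are distinct by Lemma 3. It follows that $\operatorname{Re}a_j<0$, and that $\tau_j$ is purely imaginary or lies in $[0,\frac12-\frac1k)$.

No such $\tau_j$ is exceptional in Theorem 1, and $\tau_i\pm\tau_j\notin\mathbb Z$ for $i\neq j$. This gives (A). By Lemma 3 and (11), the coupling graph is complete.

For even $k$, put $d_i=(-1)^iy_i$ and $\rho_b=y_b+y_{b+1}$, with $y_0=y_{n+1}=0$. The equations for $d$ become
$$y_i=(\rho_{i-1}^{k-1}+\rho_i^{k-1})/\Lambda.\tag{12}$$
Every nonzero non-negative solution is strictly positive. Then $J$ is positive definite and all $a_j>0$. We construct localized solutions of the kind introduced by Page [9].

**Even $k\ge6$.** Consider the compact convex set
$$y_1+y_2=1,\qquad|y_1-\tfrac12|\le0.01,\qquad0\le y_i\le40^{2-i}\quad(i\ge3),$$
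and put $\Lambda=2+\rho_0^{k-1}+\rho_2^{k-1}$. On this set $\rho_1=1$, and
$$\rho_0\in[0.49,0.51],\qquad\rho_2\in[0.49,0.535],\qquad\rho_b\le1.025\cdot40^{2-b}\quad(b\ge3).$$
The right sides $y_i'$ of (12) satisfy $y'_1+y'_2=1$ and
$$|y_1'-\tfrac12|\le\tfrac14(k-1)\,0.535^{k-2}\cdot0.045<0.005,\qquad y_3'<0.022,$$
$$y_i'\le(1.025\cdot40^{3-i})^5\le40^{2-i}\quad(i\ge4).$$
Brouwer's theorem gives a solution of (12).

The functions $x^4(1-x)$ and $x^4(2-x)$ increase on $[0,0.8]$. Therefore
$$\begin{aligned}\sum_j\sigma_j=\operatorname{tr}J-1&\le\tfrac12\Big(\rho_0^{k-2}(1-\rho_0)+\rho_2^{k-2}(2-\rho_2)+2\sum_{b\ge3}\rho_b^{k-2}\Big)\\&\le\tfrac12(0.034+0.121+0.001)\,0.535^{k-6}<\frac1{2k}.\end{aligned}$$
By (3), $\sum_ja_j(a_j+h)<\frac12(\frac12+h)$. So $0<a_j<\frac12$, and the $\tau_j$ are distinct points of $(\frac12-\frac1k,\frac12)$. Theorem 1 and Lemma 1 give (A).

Let $a>a'$ be the two largest $a_j$, and put $x=a+a'/2$. Since $a\le h/2$,
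$$x(x+h)\le a(a+h)+a'(a'+h)<\tfrac12(\tfrac12+h).$$
Hence $2a+a'<1$, and (11) holds whenever $i\ne j$. By Lemma 3, the coupling graph is complete.

**The case $k=4$.** Odd $n$ is covered by Theorem 3 with $\mu_2=0$. For even $n\ge4$, take $y$ symmetric about the middle bond. Number the sites of one half outwards from the middle, and put
$$y_1=\tfrac12,\qquad\rho_0=1,\qquad\rho_i=y_i+y_{i+1},\qquad\Lambda=2+2\rho_1^3.$$
Equation (12) then holds at the first site. Consider the box
$$0.082\le y_2\le0.083,\qquad0\le y_i\le0.0003\quad(i\ge3).$$
On it, $\rho_1\in[0.582,0.583]$, $\rho_2\in[0.082,0.0833]$, $\rho_b\le0.0006$ for $b\geq3$, and $\Lambda\in[2.394,2.397]$.

The quantity $y_2'=(\rho_1^3+\rho_2^3)/(2+2\rho_1^3)$ increases in both variables, and so lies in $[0.0825,0.083]$. Also $0\le y_i'<0.00025$ for $i\ge3$. Brouwer's theorem again gives a solution.

Write $J=J_0+J_1$, where $J_0$ comes from the three middle bonds. With $x=\rho_1^2\in[0.3387,0.3399]$, the nonzero eigenvalues of $J_0$ are
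$$\frac{1+x+\sqrt{1+x^2}}\Lambda,\qquad\frac{2x}\Lambda,\qquad\frac{1+x-\sqrt{1+x^2}}\Lambda.$$
Six times the second lies in $[1.69,1.71]$, and six times the third in $[0.708,0.712]$. The matrix $J_1$ is positive semidefinite, and
$$6\|J_1\|\le6\,(2\cdot0.0833^2+4\cdot0.0006^2)/2.394<0.035.$$

By Weyl's inequalities, all eigenvalues of $J$ except the largest are below $0.3$. The largest is therefore $1$. Since $a_j(a_j+1)=6\sigma_j$, the same inequalities give
$$0.89<a_1<0.92,\qquad0.47<a_2<0.5,\qquad0<a_j<0.035\quad(j\ge3).$$

In $(0,1)$, the exceptional values of $a_j$ in Theorem 1 are $\frac16,\frac12,\frac56$. For $i\ne j$, the condition $\tau_i\pm\tau_j\in\mathbb Z$ would mean $a_i+a_j=1$. None of these occurs, so (A) holds.

As all $a_j\in(0,1)$, the only possible resonance in (5) is $a_i+a_j+a_l=1$. But $a_1+a_j+a_l$ is always below $0.99$ or above $1.36$. By Lemma 3, mode $1$ is adjacent to every other mode, which gives (B).

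We conclude from Theorem 2 that **for $v=X^k/k$, the level $H=1$ is maximally non-integrable for all $k\ge3$ and $n\ge3$.**

### 3.3 Arbitrary polynomial potentials

Let $V=\frac{\mu_k}k\sum_b(Dq)_b^k+V_<(q)$, where $V_<$ is any polynomial of degree less than $k$. Let $\mathbb F$ be the field generated over $\mathbb Q$ by $\mu_k$ and the coefficients of $V_<$.

For $E\ne0$, choose $\varepsilon$ with $\varepsilon^k=\mu_k/E$. The substitution $(q,p)\mapsto(q/\varepsilon,\sqrt E\,p)$ multiplies the symplectic form by a constant. It identifies $\mathcal M_E$, its orbits and its frame bundles with those of the level
$$H_\varepsilon=\tfrac12|p|^2+\tfrac1k\sum_b(Dq)_b^k+\mu_k^{-1}\varepsilon^kV_<(q/\varepsilon)=1.$$
This family is polynomial in $\varepsilon$, and $\varepsilon=0$ gives the homogeneous lattice. Every member is irreducible, because its equation expresses $p_n^2$ as a non-square.

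Fix $s$. Where $p_n\ne0$, the sections $q_n=\text{const}$, with coordinates $(q_i,p_i)_{i\le m}$, trivialize $R_s$. The function field of $R_s$ is thus the fraction field of
$$\mathbb C[q,p]/(H_\varepsilon-1)\otimes\mathbb C[G_s].$$
This ring has a basis $B_1,B_2,\dots$ independent of $\varepsilon$. It consists of the monomials of degree at most one in $p_n$, multiplied by a basis of $\mathbb Q[G_s]$. The vector field $Y_\varepsilon$ of the flow on $R_s$ has coefficients in $\mathbb F[\varepsilon,q,p,1/p_n]\otimes\mathbb Q[G_s]$.

Consider the Wronskians
$$\Delta_\ell(\varepsilon)=\det\big(Y_\varepsilon^{\,i-1}B_j\big)_{1\le i,j\le\ell}.$$
Such a determinant is zero exactly when $B_1,\dots,B_\ell$ are linearly dependent over the field of rational invariants. By §3.2 this field is $\mathbb C$ at $\varepsilon=0$, so $\Delta_\ell(0)\ne0$.

After multiplication by a power of $p_n$, the coordinates of $\Delta_\ell(\varepsilon)$ in our basis belong to $\mathbb F[\varepsilon]$. Hence $\Delta_\ell(\varepsilon)$ is zero for only finitely many $\varepsilon$, all algebraic over $\mathbb F$.

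Conversely, let $I=A/B$ be a non-constant rational invariant, with $A,B$ in the span of $B_1,\dots,B_\ell$. Then $A-IB=0$ is a nontrivial dependence over the invariants, so $\Delta_\ell(\varepsilon)=0$. We have proved the following theorem.

**Theorem 4.** *Let $n\ge3$, and let $v$ be any complex polynomial of degree $k\ge3$. Then the energy level $\mathcal M_E$ of the lattice (1) is maximally non-integrable for all but countably many $E$. This holds in particular for every $E$ transcendental over the field generated by the coefficients. The same is true after adding to $V$ any polynomial in $q$ of degree less than $k$.*

Theorem 4 includes the $\alpha$ and $\alpha+\beta$ lattices, both parities of $n$, and on-site, disordered or long-range terms of lower degree.

Theorems 3 and 4 exclude much more than first integrals. An invariant geometric object transverse to the orbits, when read in a frame, defines a $G_s$-equivariant map on $R_s$ whose components are invariants. This map must be constant, so its value is fixed by $G_s$. The group $G_1=Sp(2m)$ fixes no proper nonzero subspace, and $G_2$ fixes no Christoffel symbol. On the levels in question there is therefore

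* no invariant distribution, and in particular no invariant foliation, strictly between the orbits and the whole level;
* no infinitesimal symmetry transverse to the orbits;
* no invariant transverse affine connection;
* no invariant transverse tensor other than those constructed from the symplectic form with constant coefficients.

These objects are understood to be meromorphic near $\Gamma$ in Theorem 3, and rational in Theorem 4.

The earlier non-integrability theorems for these lattices concern invariants of order zero. Building on Ziglin's theory [13], Yoshida [3] treated homogeneous lattices under a non-resonance condition. Umeno treated the quartic lattice with odd $n$, at low energy in [2] and at every energy in [1]. Yoshimura and Umeno [4] proved non-integrability for a broad class of nonhomogeneous polynomial lattices, and also discussed the absence of additional analytic integrals.

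Higher variational equations were made into an integrability test by Morales-Ruiz, Ramis and Simó [14]. The idea of using them to prove that a Galois groupoid is maximal is due to Casale and Weil [11], who work in transverse dimension two and use Cartan's classification. Theorem 2 works in every transverse dimension $2m\geq4$, with Steps 4 and 5 replacing that classification. The argument of §3.3 is an elementary form of the specialization principle of Casale and Davy [12], carried out with the determinants used by Pereira [15].

We have not treated $n=2$ or periodic boundary conditions. We expect Theorem 4 to hold for meromorphic invariants and at every regular nonzero energy, but we have proved a statement of that strength only in the setting of Theorem 3.

## References

1. K. Umeno, Singularity analysis towards nonintegrability of nonhomogeneous nonlinear lattices, arXiv:solv-int/9704009.
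2. K. Umeno, Non-perturbative non-integrability of non-homogeneous nonlinear lattices induced by non-resonance hypothesis, *Physica D* **94** (1996); arXiv:solv-int/9603012.
3. H. Yoshida, A criterion for the non-existence of an additional analytic integral in Hamiltonian systems with $n$ degrees of freedom, *Phys. Lett. A* **141** (1989) 108.
4. K. Yoshimura and K. Umeno, Nonintegrability of nonhomogeneous nonlinear lattices, *J. Math. Phys.* **45** (2004) 4628.
5. T. Kimura, On Riemann's equations which are solvable by quadratures, *Funkcial. Ekvac.* **12** (1969) 269.
6. J. J. Morales-Ruiz and J.-P. Ramis, A note on the non-integrability of some Hamiltonian systems with a homogeneous potential, *Methods Appl. Anal.* **8** (2001) 113.
7. A. J. Maciejewski, M. Przybylska and H. Yoshida, Necessary conditions for partial and super-integrability of Hamiltonian systems with homogeneous potential, arXiv:nlin/0701057.
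8. N. M. Katz, *Exponential Sums and Differential Equations*, Princeton University Press, 1990.
9. J. B. Page, Asymptotic solutions for localized vibrational modes in strongly anharmonic periodic systems, *Phys. Rev. B* **41** (1990) 7835.
10. B. Malgrange, Le groupoïde de Galois d'un feuilletage, *Monogr. Enseign. Math.* **38** (2001) 465.
11. G. Casale and J.-A. Weil, Galoisian methods for testing irreducibility of order two nonlinear differential equations, arXiv:1504.08134.
12. G. Casale and D. Davy, Specialisation of the Galois groupoid of a vector field, arXiv:2004.09122.
13. S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, *Funct. Anal. Appl.* **16** (1982) 181.
14. J. J. Morales-Ruiz, J.-P. Ramis and C. Simó, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, *Ann. Sci. École Norm. Sup.* **40** (2007) 845.
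15. J. V. Pereira, Vector fields, invariant varieties and linear systems, *Ann. Inst. Fourier* **51** (2001) 1385.
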